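# Three-dimensional self-affine tiles: classification, recognition and undecidability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove four theorems about self-affine lattice tiles in $\mathbb R^3$. A compact connected 3-manifold is homeomorphic to such a tile if and only if it embeds in $\mathbb R^3$ and has connected boundary; this disproves a conjecture of Conner and Thuswaldner. It is undecidable whether a tile has connected interior. It is nevertheless decidable whether its boundary is a 2-sphere. For tiles with the face structure of a simple polyhedral tiling, it is decidable whether the tile is a ball.

## 1. Introduction

Let $A$ be an expanding integer $n\times n$ matrix and $D$ a complete set of representatives of $\mathbb Z^n/A\mathbb Z^n$. There is a unique nonempty compact set $T=T(A,D)$ with $AT=T+D$. It is the closure of its interior, and $T+\mathbb Z^n=\mathbb R^n$ [LW]. We call $T$ a *tile* if its integer translates have disjoint interiors. An algorithm receives a tile as the pair $(A,D)$.

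Bandt [Ba] asked which three-dimensional tiles are balls, and how to determine from the neighbor graph whether the interior is connected.

### Previous results

In the plane, a tile with connected interior is a disk [LRT], and a finite test decides whether it is a disk [BW].

In dimension three, Bandt gave a criterion that can confirm connectedness of the interior. Conner and Thuswaldner [CT] characterized tame manifold tiles by the existence of suitable models, and gave checkable sufficient conditions for spherical boundary and for being a ball. They constructed a tile with spherical boundary that is not a ball. They also realized every handlebody as a tile, and conjectured that every tile that is a 3-manifold is a handlebody [CT, Conjecture 1].

Thuswaldner and Zhang proved that the boundary is a sphere for a family of tiles with 14 neighbors [TZ1], and that a subfamily consists of balls [TZ2]. Further families of balls appear in [DLN].

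If the pieces may be rotated, the manifolds that occur are known [BMR, BCKS]. Undecidability results were known for graph-directed systems with several different linear parts [JK].

### New results

**Theorem 1.** *A compact connected 3-manifold is homeomorphic to a tile in $\mathbb R^3$ if and only if it embeds in $\mathbb R^3$ and has connected boundary. The matrix can be taken to be scalar, $A=NI$.*

In particular every knot exterior occurs, so the handlebody conjecture is false.

**Theorem 2.** *From a Turing machine one can compute a connected tile $T(NI,D)\subset\mathbb R^3$ whose interior is connected if and only if the machine halts on the blank tape. There is also a single tile for which no algorithm decides whether two given rational interior points lie in the same component of the interior.*

Taking products with cubes, we see that connectedness of the interior is undecidable in every dimension $n\ge3$.

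**Theorem 3.** *There is an algorithm that decides, for every tile $T\subset\mathbb R^3$, whether $\partial T$ is homeomorphic to the 2-sphere.*

Call a tile in $\mathbb R^3$ *simple* if no point lies in five translates and, for $j=2,3,4$, every nonempty intersection of $j$ translates is a closed $(4-j)$-cell whose boundary consists exactly of its points that lie in a further translate. All the 14-neighbor tiles of [TZ1] are simple.

**Theorem 4.** *There is an algorithm that, given a simple tile, decides whether it is homeomorphic to a closed ball. A simple tile that is a ball is tamely embedded.*

I do not settle ball recognition in full generality. The remaining case is that of non-simple tiles whose boundary is a possibly wild sphere.

### Notation

From now on $n=3$, and $|\cdot|$ is the maximum norm. The *parent* $c(y)$ of $y\in\mathbb Z^3$ is defined by $y\in Ac(y)+D$. Put $D_k=c^{-k}(0)$. Then
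$$A^k(T+X)=T+c^{-k}X\qquad (X\subset\mathbb Z^3).$$
The sets $A^{-k}(T+y)$ are the *level-$k$ tiles*. Those with $y\in D_k$ are the *level-$k$ pieces* of $T$.

The *cluster* of $x\in\mathbb R^3$ is $S(x)=\{z\in\mathbb Z^3:x\in T+z\}$. For a tile $T$ we put
$$O(X)=\{x:S(x)\subset X\}=\operatorname{int}(T+X).$$
Let $K(X)$ be the nerve of $\{T+z:z\in X\}$. By [Ha], $T$ is connected if and only if $K(D)$ is, and then $T$ is path connected. Homology has coefficients in $\mathbb Z/2$.

**Lemma 1.1.** *If $\operatorname{int}T$ is connected, so are $\mathbb R^3\setminus T$ and $\partial T$.*

*Proof.* A bounded component of $\mathbb R^3\setminus T$ would meet, and hence contain, $\operatorname{int}(T+z)$ for some $z\ne0$. Then $T+z$ would lie in the convex hull of $T$, which is impossible. So the exterior is connected. Now $\partial T$ is the intersection of two closed connected sets covering $\mathbb R^3$, and is connected by unicoherence. ∎

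## 2. Which manifolds are tiles

Necessity in Theorem 1 follows from Lemma 1.1.

For sufficiency, we drill tunnels through a cube and fill each one half from above and half from below. A single tile then has tunnels, but a stack of two or more has only dents. Moving parts of the complement into neighboring cells is also the idea behind [BMR, BCKS].

Let $M\subset\mathbb R^3$ be a compact connected 3-manifold with connected boundary. After removing a collar, we may assume that it is polyhedral. Fox's reimbedding theorem [Fo] says that $M$ is homeomorphic to the closure of the complement of a handlebody in $S^3$. A handlebody is a ball with 1-handles. Hence
$$M\cong\overline{Q\setminus(U_1\cup\dots\cup U_g)},\qquad Q=[0,1]^3,$$
where the $U_i$ are disjoint tubes around proper arcs.

After an isotopy, the following hold. Each $U_i$ runs from the open bottom face to the open top face. The $2g$ end disks have disjoint vertical projections. Each $U_i$ is cut by a cross-section into a lower ball $U_i^-$ and an upper ball $U_i^+$, both unions of cubes of the grid $\frac1m\mathbb Z^3$.

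Form a closed set $H$ from $\{x_3\le0\}$ by attaching the balls $U_i^-$ and digging out the balls $U_i^+-e_3$. These balls are disjoint, and each meets $\{x_3=0\}$ in a disk. So there is a piecewise linear homeomorphism $h$ of $\mathbb R^3$, compactly supported in $(0,1)^2\times(-1,1)$, with $h(\{x_3\le0\})=H$. It is $L$-bi-Lipschitz for some $L\ge1$.

We have $H\subset H+e_3$. Let $P$ be the closure of $(H+e_3)\setminus H$, intersected with $[0,1]^2\times\mathbb R$. Its integer translates tile $\mathbb R^3$, and
$$P=\overline{Q\setminus\textstyle\bigcup_i U_i}\ \cup\ \bigcup_i(U_i^-+e_3)\ \cup\ \bigcup_i(U_i^+-e_3).$$
The added balls are attached along disjoint boundary disks, so $P\cong M$.

Choose a multiple $N$ of $2m$ with $N>L$, and define $D\subset\mathbb Z^3$ by $NP=Q+D$. This is a complete residue system modulo $N$.

On a vertical lattice line, $c(y)\ne c(y-e_3)$ can hold only when $y_3$ is even. For each such $y$, apply the translate of $h$ in the box $y+[0,1]^2\times[-1,1]$. These boxes have disjoint interiors. We obtain an $L$-bi-Lipschitz homeomorphism $\Phi$ that commutes with translations by $N\mathbb Z^3$.

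Consider a maximal vertical run in $D$, say $\{je_3:a\le j<b\}$ up to horizontal translation. It has $b-a\ge2$. The map $\Phi$ sends $[0,1]^2\times[a,b]$ to the region of the column between $H+ae_3$ and $H+be_3$, which is $\bigcup_{a\le j<b}(P+je_3)$. Therefore $F(x)=\Phi(Nx)$ satisfies
$$F(P)=P+D,\qquad F(x+z)=F(x)+Nz\ \ (z\in\mathbb Z^3),\qquad |F(x)-F(x')|\ge\tfrac NL|x-x'|.$$

We now use the limit map of [CT] and Shub's argument for expanding maps [Sh]. Since $F(x)-Nx$ is bounded, $N^{-k}F^k$ converges uniformly to a continuous map $\psi$ at bounded distance from the identity. It satisfies $\psi F=N\psi$ and commutes with integer translations.

If $\psi(x)=\psi(x')$, then $\psi(F^kx)=\psi(F^kx')$ for all $k$. So $|F^kx-F^kx'|$ is bounded, which forces $x=x'$. Being injective and proper, $\psi$ is a homeomorphism of $\mathbb R^3$.

Put $T=\psi(P)$. Its translates tile, $T\cong M$, and $NT=\psi(P+D)=T+D$. This proves Theorem 1. ∎

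## 3. Connectedness of the interior is undecidable

Let $\Sigma$ be a finite alphabet with a distinguished letter $o$. Consider finitely many relations between words of length two,
$$\alpha_r\beta_r=\gamma_r\delta_r\qquad(r=1,\dots,m).$$
Let $\equiv$ be the congruence on words generated by these and by $o\sigma=oo$ for all $\sigma\in\Sigma$. Write $u\sim u'$ if $uo^i\equiv u'o^j$ for some $i,j\ge0$.

**Proposition 3.1.** *One can compute a tile $T(NI,D)$ and, for each word $u$, a rational point $x_u\in\operatorname{int}T$, such that $u\mapsto x_u$ induces a bijection from the $\sim$-classes to the components of $\operatorname{int}T$.*

### 3.1 The digit set

Lattice points are *adjacent* if they differ by some $\pm e_i$. Connectedness in $\mathbb Z^3$ refers to this relation. Let $G$ be the union of the axis-parallel lines through $\mathbb Z^3$. Put
$$v_r=(2,2r,-2r),\qquad V_r=v_r+\mathbb Ze_1.$$
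The sets $\pm V_r$ are pairwise disjoint. Each of their elements has a coordinate $\le-2$.

**Lemma 3.2.** *One can compute integers $B\ge2$ and $N>2B$ with $4\mid N$, and disjoint finite connected sets $W_\sigma\subset\mathbb Z^3$ $(\sigma\in\Sigma)$ with union $W$, such that:*

1. *The points of $W$ are distinct modulo $N$. The set $W+N\mathbb Z^3$ is a union of axis-parallel lattice segments with endpoints in $2\mathbb Z^3$, and has distance greater than $B$ from $NG$.*
2. *$W\subset[0,(B-1)N]^3$, and $W_\sigma\subset[N,\infty)^3$ for $\sigma\ne o$. The set $W_o$ has two adjacent points in $(0,N/2-1)^3$.*
3. *For $\sigma\ne o$, the set $W_\sigma$ is adjacent to each $W_\sigma+Ne_i$. For each $r$, the set $W_{\beta_r}$ is adjacent to $W_{\delta_r}+Nv_r$, and $W_{\gamma_r}$ meets $W_{\alpha_r}+v_r$.*
4. *Let $d\in W_\sigma$, $d'\in W_\tau$, $w\in\mathbb Z^3$, and suppose $v=d'-d+Nw$ has $|v|\le B$. Then, up to interchanging $d,d'$ and negating $v,w$, one of the following holds:*
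   - *(a) $\sigma=\tau$, $|w|\le1$, and $v$ has a zero coordinate;*
   - *(b) $(\sigma,\tau,w)=(\beta_r,\delta_r,v_r)$ for some $r$, and $v\in\mathbb Ze_1$;*
   - *(c) $(\sigma,\tau,w)=(\alpha_r,\gamma_r,0)$ for some $r$, and $v\in V_r$.*

*Proof.* First draw the following labelled parts in $\mathbb R^3$, with rational coordinates.

- A short axis-parallel segment in $(0,\frac12)^3$, labelled $o$.
- For each $\sigma\ne o$, a *cross* labelled $\sigma$: three unit segments, parallel to the three axes, with a common midpoint.
- For each $r$, a short segment parallel to $e_1$, cut in the middle. Its left half is labelled $\alpha_r$ and its right half $\gamma_r$.
- For each $r$, a second such segment. Its left half is labelled $\beta_r$. Its right half is translated by $-v_r$ and labelled $\delta_r$.

Place all parts except the first in $(1,\infty)^3$. Join parts with equal labels by axis-parallel polygonal arcs, attached away from the cut points and the ends of crosses. The arcs lie in $(0,\infty)^3$ for the label $o$, and in $(1,\infty)^3$ otherwise.

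Everything is one-dimensional. By general position we can arrange that the picture misses $G$, and that the only coincidences modulo $\mathbb Z^3$ are the prescribed ones: attaching points, opposite ends of a cross, and cut points of matching halves. Choose $B$ so that the picture lies in $(0,B-1)^3$.

Scale by a large multiple $N$ of 4 that puts all vertices in $2\mathbb Z^3$, and take the lattice points. Then make two changes.

First, delete one endpoint of each bar of each cross, and the cut point of each $\delta_r$-half. This does not change $W+N\mathbb Z^3$.

Second, shift the tip of each $\gamma_r$-half by $v_r$. Reconnect it to the original line by a step parallel to $e_2$ and a later step parallel to $e_3$. Place the steps at even coordinates, near one third and two thirds of the way along the half.

Properties 1–3 hold for large $N$. Two points within distance $B$ modulo $N\mathbb Z^3$ either lie near a cut point on matching halves, or lie on two axis-parallel rays from a common point of one wire, or lie near one planar step. The first case gives (b) or (c). In the other cases $v$ has a zero coordinate, and $w=0$ except at opposite ends of a cross, where $w=\pm e_i$. This gives property 4.

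All four properties can be checked in finite time, so suitable data can be found by search. ∎

Define the *body*
$$R=\big([-N/2,N/2)^3\cap\mathbb Z^3\big)\setminus(W+N\mathbb Z^3).$$
Then $D=R\cup W$ is a complete residue system modulo $N$. Let $T=T(NI,D)$. By property 2, $T\subset[-B,B]^3$.

Partition $D$ into $C_o=R\cup W_o$ and the sets $C_\sigma=W_\sigma$ for $\sigma\ne o$.

The body is connected. Indeed, the points of the box with at least two odd coordinates belong to $R$ and form a connected set. By property 1, every other point of $R$ reaches this set within $R$ by increasing its even coordinates by one, one at a time.

Of two adjacent points of $W$, one has an odd coordinate, and hence has a neighbor outside $W+N\mathbb Z^3$. So $C_o$ is connected by property 2. The body contains all points of the box within distance $B$ of a coordinate axis. Thus every $C_\sigma$, including $C_o$, is connected and adjacent to each $C_\sigma+Ne_i$.

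Suppose $T+z$ meets the segment $[0,e_i]$. Then some $y$ with $c(y)=z$ lies within distance $B$ of $[0,Ne_i]$, so $z\in\{0,e_i\}$. In the same way $0\in T+z$ implies $z=0$. Hence
$$S(0)=\{0\},\qquad S(x)\subset\{0,e_i\}\quad\text{for }x\in[0,e_i].\tag{1}$$

In particular, a neighborhood of $0$ meets only the translate $T$. So any given $z$ belongs to $D_k$ for all large $k$. The $N^{3k}$ translates in $T+D_k=N^kT$ overlap in measure zero, by comparison of volumes. Therefore $T$ is a tile.

### 3.2 Proof of Proposition 3.1

Put $C_\emptyset=\{0\}$ and $C_{u\sigma}=NC_u+C_\sigma$. The sets $C_u$ with $u$ of length $k$ partition $D_k$. Write $\lambda(y)=u$ for $y\in C_u$, the level being understood.

By (1), a point $N^{-k}y$ with $y\in\mathbb Z^3$ lies in $T$ exactly when $y\in D_k$, and then it is an interior point. If $y,y'\in D_k$ are adjacent, the segment $N^{-k}[y,y']$ lies in $\operatorname{int}T$.

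By induction each $C_u$ is connected, so $N^{-k}C_u$ lies in one component of $\operatorname{int}T$. Choose $x_u\in N^{-k}C_u$. Every component contains some $x_u$, because $\bigcup_kN^{-k}D_k$ is dense in $T$.

**Equivalent words give the same component.** Since $NC_u\subset C_{uo}$, the words $u$ and $uo$ give the same component.

Call words $u,u'$ of equal length *linked* if $C_u\cup C_{u'}$ is connected. This property is preserved by adding a common prefix or a common suffix. So it suffices to link the two sides of each defining relation.

For $\alpha_r\beta_r=\gamma_r\delta_r$, this is property 3. For $o\sigma=oo$, take $d\in W_\sigma\subset C_{o\sigma}$ with a neighbor outside $W+N\mathbb Z^3$. That neighbor lies in $Nw+R$ for some $|w|\le B$. Since $w\in R$, it lies in $C_{oo}$.

**Inequivalent words give different components.** Call $u$ *closed* if $u\sigma\equiv uo$ for every letter $\sigma$. This property is invariant under $\equiv$, and every word ending in $o$ has it.

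*Claim.* Let $y,y'\in D_k$, and suppose $v=y'-y$ has $|v|\le B$. Then, up to interchanging $y$ and $y'$, one of the following holds:

- (I) $\lambda(y)\equiv\lambda(y')$, and either $v$ has a zero coordinate or $\lambda(y)$ is closed;
- (II) $\lambda(y)=u\alpha_r$, $\lambda(y')=u\gamma_r$ and $v\in V_r$, for some $u$ and $r$.

We use induction on $k$, the case $k=0$ being trivial. Write $y=Nx+d$ and $y'=Nx'+d'$. Then $w=x'-x=(v+d-d')/N$ has $|w|\le B$, so the claim applies to $x,x'$.

If they satisfy (I) with $\lambda(x)$ closed, then $\lambda(y)\equiv\lambda(x)o\equiv\lambda(y')$, and (I) holds. We may therefore assume:

(∗) either $\lambda(x)\equiv\lambda(x')$ and $w$ has a zero coordinate, or $x,x'$ satisfy (II) in some order.

*Case $d,d'\in R$.* Here $|w|\le1$, which excludes (II) in (∗). So $\lambda(y)=\lambda(x)o\equiv\lambda(x')o=\lambda(y')$, and this word is closed.

*Case $d\in W_\sigma$, $d'\in R$.* Here $w_i>d_i/N-1$ for each $i$. Thus all $w_i\ge0$, which excludes (II). If $\sigma\ne o$, then all $w_i\ge1$, which contradicts (∗). So $\sigma=o$, and we conclude as in the previous case.

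*Case $d,d'\in W$.* Apply property 4. In case (a), alternative (II) in (∗) is excluded, and (I) follows for $y,y'$. In case (b), $w=v_r$ has no zero coordinate, so $x,x'$ satisfy (II), in this order and with this $r$. Then
$$\lambda(y)=u\alpha_r\beta_r\equiv u\gamma_r\delta_r=\lambda(y'),$$
and $v\in\mathbb Ze_1$, so (I) holds. In case (c) we have $x=x'$, so (II) holds. The claim is proved.

Adjacent points cannot satisfy (II), so their words are congruent. If $x_u$ and $x_{u'}$ lie in one component of $\operatorname{int}T$, then for large $l$ they are joined by a path of the grid $N^{-l}\mathbb Z^3$ inside $\operatorname{int}T$. This gives a path in $D_l$ whose ends have words $uo^i$ and $u'o^j$. Hence $u\sim u'$. ∎

### 3.3 Proof of Theorem 2

We adapt Post's encoding of machines by semigroups [Po].

Take a deterministic machine with a one-sided tape, blank $\square$, initial state $q_0$ and halting state $q_h$. The first cell carries a marker $\vdash$. The machine never overwrites it, writes it elsewhere, or moves left from it. Each pair $(q,a)$ with $q\ne q_h$ has exactly one instruction, and that instruction moves the head.

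Let $\Sigma$ consist of the tape symbols, the pairs $(q,a)$, and two new letters $\dashv$ and $o$. With $b$ ranging over tape symbols, impose these relations:

- $(q,a)\,b=a'\,(q',b)$ for each instruction $(q,a)\to(q',a',\text{right})$ and each $b\ne{\vdash}$;
- $b\,(q,a)=(q',b)\,a'$ for each instruction $(q,a)\to(q',a',\text{left})$;
- ${\dashv}\,o=\square\,{\dashv}$ and ${\dashv}\,o=(q_0,\vdash)\,{\dashv}$;
- $(q_h,a)\,\sigma=oo$ for every letter $\sigma$;
- $\sigma o=oo$ for every letter $\sigma\ne{\dashv}$.

**The tile is connected.** By (1), adjacent lattice points give intersecting translates. By property 3, $T$ therefore meets $T+v_r$, and $C_{\alpha_r}$ is joined to $C_{\gamma_r}$ in $K(D)$. Our relations join $\dashv$ to $\square$ and every other letter to $o$. So $K(D)$ is connected.

**Suppose the machine halts.** We have ${\dashv}\,o^{j+1}\equiv(q_0,\vdash)\square^j{\dashv}$. For large $j$, the machine relations transform the right side into a word containing a halting letter. The last two families of relations, together with $o\sigma=oo$, then transform it into a power of $o$.

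Thus every letter $\sigma$ satisfies $\sigma o^i\equiv o^{i+1}$ for some $i$. Hence $u\sigma\sim u$ for all $u$ and $\sigma$, and there is only one class.

**Suppose the machine does not halt.** A *block* is a word of tape symbols that has $\vdash$ in its first position and nowhere else, with a state attached to exactly one letter. Call it *immortal* if the machine never halts when started from this configuration, padded with blanks. Let $\mathcal L$ be the set of words
$$\square^j\,u_1\cdots u_l\,{\dashv}\,\omega\qquad(j,l\ge0),$$
where the $u_i$ are immortal blocks and $\omega$ is arbitrary.

The set $\mathcal L$ is preserved by every relation, in both directions. This is clear for applications inside $\omega$. To the left of the displayed $\dashv$ there is no $o$ and no halting letter.

A machine relation applied there acts inside one block, since its second letter never carries $\vdash$. It performs one step forward or backward, which preserves immortality by determinism. The only other applicable relations add or remove, just before $\dashv$, a blank or the immortal block $(q_0,\vdash)$.

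The set $\mathcal L$ contains every ${\dashv}\,o^i$ and no power of $o$. So there are at least two classes.

Finally, fix a machine that does not halt on the blank tape and whose set of halting configurations is undecidable. The same arguments show, for a block $u$, that $u\,{\dashv}\sim o$ exactly when $u$ is not immortal. This proves the second assertion. ∎

## 4. Recognizing spherical boundaries

A spherical boundary forces a connected interior, which we cannot test in general. We get around this by computing a level at which connectedness must become visible *if* the boundary is a sphere.

### 4.1 Tools

An open set is *uniformly locally connected* (ULC) if for each $\varepsilon>0$ there is $\delta>0$ such that any two of its points at distance less than $\delta$ are joined in it by a path of diameter less than $\varepsilon$. Paths in its closure can then be approximated uniformly by paths in the set. We use three classical facts.

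**(F1)** [Bi2, BC] The two complementary domains of a 2-sphere in $S^3$ are ULC. Their closures are absolute retracts. Each closure, minus an interior point, retracts onto the sphere.

**(F2)** (Wilder [Wi]) Suppose the complement of a compact set in $\mathbb R^3$ has exactly two components, both ULC with $H_1=0$, and that the set is their common boundary. Then it is a 2-sphere.

**(F3)** Let $T$ be connected and $X\subset X'$ finite. Every edge loop in $K(X)$ is followed by a loop in $T+X$. If that loop contracts in $T+X'$, the edge loop contracts in $K(X')$. To see this, thicken the cover to an open cover with the same nerve and use the canonical map to the nerve.

Replacing $(A,D)$ by some $(A^j,D_j)$, assume $\|A^{-1}\|\le\frac12$. Put $\rho=\max_{d\in D}|d|$. Then $T\subset[-\rho,\rho]^3$, and
$$|c(y)-c(y')|\le\tfrac12|y-y'|+\rho.\tag{2}$$
The *$s$-pattern* at $y\in D_k$ is $(D_k-y)\cap[-s,s]^3$.

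**Lemma 4.1.** *One can compute the finite list of clusters containing $0$. For each $s\ge2\rho$, one can compute the finite list of all $s$-patterns.*

*Proof.* A point $\sum_{i\ge1}A^{-i}d_i$ with address $(d_i)$ lies in $T+z$ exactly when there are digits $d_i'$ such that the sequence
$$z_0=z,\qquad z_i=Az_{i-1}+d_i'-d_i$$
stays in $[-2\rho,2\rho]^3$. This condition on the address is recognized by a finite automaton, the neighbor graph of [Ba]. Emptiness of Boolean combinations of such conditions is decidable [Bu]. This gives the clusters.

By (2), the $s$-pattern at $Ay+d$ is determined by $d$ and the $s$-pattern at $y$. So the patterns are the reachable states of a computable finite automaton. ∎

We can therefore compute nerves and decide whether a piece meets $\partial T$. Since $T$ can be approximated effectively in the Hausdorff metric, we can also compute a positive lower bound for the distance between disjoint level-$k$ tiles.

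### 4.2 A conditional test for the interior

**Lemma 4.2.** *Let $T$ be connected, and let $p,q\in\operatorname{int}T$ be given by eventually periodic addresses. There is an algorithm that always stops and correctly asserts one of the following: "$p$ and $q$ lie in one component of $\operatorname{int}T$", or "$\partial T$ is not a sphere".*

*Proof.* **Step 1: avoiding small balls.** For $y\in D_k$, let $U(y)$ be the union of the level-$k$ pieces with index $y'$ satisfying $|y'-y|>4\rho$. Those with $|y'-y|\le6\rho$ form its *rim*.

Let $\hat y$ be a child of $y$. By (2), every index within $6\rho$ of $\hat y$ has its parent within $4\rho$ of $y$. Hence $U(\hat y)$ is obtained from $U(y)$ by adding certain children of the pieces within $4\rho$ of $y$. The added pieces include the whole rim of $U(\hat y)$, and they meet $U(y)$ only in its rim.

Consider only pieces that meet $\partial T$. Start at a level at which $p,q\in U(y)$ for all of them. Define the *state* of $y$ to be its $6\rho$-pattern, together with the partition of its rim pieces and the points $p,q$ according to the components of $U(y)$. There are finitely many states. By the preceding paragraph, the state of $Ay+d$ is computable from $d$ and the state of $y$.

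Call $y$ *bad* if $p$ and $q$ lie in different components of $U(y)$. Beyond the starting level, the parent of a bad index is bad. The finite state graph decides whether there are bad indices at all levels.

If there are, König's lemma gives nested bad pieces converging to some $x\in\partial T$. A path from $p$ to $q$ in $T\setminus\{x\}$ would lie in $U(y)$ for one of these pieces. So no such path exists, $\operatorname{int}T$ is disconnected, and $\partial T$ is not a sphere.

Otherwise we find a level $k$ with no bad index. Put $r=\|A\|^{-k}$. The set $U(y)$ has distance greater than $2r$ from the piece $y$. Therefore:

(†) For every $x\in\partial T$, some path from $p$ to $q$ in $T$ avoids the ball $B(x,2r)$.

**Step 2: avoiding the whole boundary.** Choose a level $j$ whose tiles have diameter less than $r/10$. Compute $0<\varepsilon<r/10$ such that disjoint level-$j$ tiles are more than $3\varepsilon$ apart. Let $E=\mathbb R^3\setminus\operatorname{int}T$; this is a union of level-$j$ tiles.

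*Claim.* If $\partial T$ is a sphere, then some path from $p$ to $q$ has distance at least $\varepsilon/2$ from $E$.

The argument is a form of metric duality; compare [Ya]. By (F1), $H_1(E)=0$, and the paths in (†) can be moved into $\operatorname{int}T\setminus B(x,r)$.

For a 2-cycle $\zeta$ in $\mathbb R^3\setminus\{p,q\}$, let $\ell(\zeta)\in\mathbb Z/2$ be its intersection number with a path from $p$ to $q$. Then $\ell$ vanishes on every cycle supported in $E\cup B(x,r)$, for any $x\in\partial T$.

Take a grid of closed cubes of side $\varepsilon$. Let $C$ be the union of the cubes that can be reached from $p$ by passing across faces through cubes disjoint from $E$. If $q\in C$, a path through the centers proves the claim. Otherwise the cycle $\partial C$ has $\ell(\partial C)=1$.

For each vertex $a$ of $\partial C$, choose $a'\in\partial T$ with $|a-a'|\le\varepsilon$. For an edge $ab$, the points $a',b'$ lie in intersecting level-$j$ tiles contained in $E$. Join them by a path in $E$ of diameter less than $r/5$. Fill the loop formed by this path and the segments $b'b$, $ba$, $aa'$ by a 2-chain in its convex hull.

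For a square $f$ of $\partial C$, let $\xi_f$ be the sum of $f$ and the four chains belonging to its edges. Each edge lies in an even number of squares, so $\sum_f\xi_f=\partial C$. Each $\xi_f$ lies in a ball $B(a',r)$. Its boundary lies in $E$, and so equals $\partial\eta_f$ for a chain $\eta_f$ in $E$. Now
$$\partial C=\sum_f(\xi_f+\eta_f)+\sum_f\eta_f.$$
Each $\xi_f+\eta_f$ is a cycle in some $E\cup B(a',r)$, and $\sum_f\eta_f$ is a cycle in $E$. Hence $\ell(\partial C)=0$, a contradiction. The claim is proved.

**Step 3: the test.** Take a level whose pieces have diameter less than $\varepsilon/2$. Check whether $p$ and $q$ are joined by a chain of intersecting pieces that miss $\partial T$. If so, they lie in one component of $\operatorname{int}T$. If not, the claim shows that $\partial T$ is not a sphere. ∎

### 4.3 The remaining conditions

For $x\in\partial T$ and $k\ge0$, split the cluster $S=S(A^kx)$ into $X^+=S\cap D_k$ and $X^-=S\setminus D_k$. As $k$ varies, the sets $A^{-k}O(S)$ form a neighborhood basis at $x$. They meet the interior and the exterior of $T$ in
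$$A^{-k}O(X^+)\quad\text{and}\quad A^{-k}O(X^-).\tag{3}$$
Up to translation, the pairs $(X^+,X^-)$ are exactly the pairs $(S\cap\Pi,S\setminus\Pi)$, where $S\ni0$ is a cluster, $\Pi$ is a $2\rho$-pattern, and $S\not\subset\Pi$. So they form a computable finite list.

**Lemma 4.3.** *If $\operatorname{int}T$ is connected, one can decide whether the interior and exterior of $T$ are both ULC.*

*Proof.* If all the sets $O(X^\pm)$ are connected, both domains are ULC by (3) and compactness of $\partial T$.

Conversely, suppose both domains are ULC, and let $X=X^\pm$. All points of $O(X)$ close enough to $A^kx$ lie in one component of $O(X)$. Each connected set $\operatorname{int}(T+z)$ with $z\in X$ contains such points, and the union of these sets is dense in $O(X)$. So $O(X)$ is connected.

Finally, $O(X)$ is connected exactly when the clusters contained in $X$ form a connected hypergraph on $X$. Indeed, if $S(x')\subset X$, a small ball about $x'$ lies in $O(X)$ and joins the interiors of the translates indexed by $S(x')$. Conversely, a partition $X=X_1\sqcup X_2$ that splits none of these clusters gives $O(X)=O(X_1)\sqcup O(X_2)$. ∎

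**Lemma 4.4.** *If the interior and exterior of $T$ are connected and ULC, one can decide whether $\partial T$ is a sphere.*

*Proof.* We first show that
$$\partial T\text{ is a sphere}\iff H_1(K(D_k))=0\text{ for all }k.\tag{4}$$
The forward implication follows from (F1) and (F3).

Suppose all these groups vanish. The covers by pieces have mesh tending to zero, so the Čech group $\check H^1(T)$ vanishes. By Alexander duality, $H_1(\mathbb R^3\setminus T)=0$.

Suppose a cycle $\gamma$ does not bound in $\operatorname{int}T$. Apply Alexander duality to compact polyhedra exhausting $\operatorname{int}T$. This gives loops that link $\gamma$ and lie in arbitrarily small neighborhoods of the exterior. By the ULC property, such a loop can be moved into the exterior without crossing $\gamma$. There it bounds, which contradicts linking. So $H_1(\operatorname{int}T)=0$, and (F2) proves (4).

Failure of the right side of (4) can be detected by search. It remains to give a finite certificate for its truth. Consider the following decidable condition.

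$(\mathrm C_m)$ We have $H_1(K(D_k))=0$ for $k\le m$. Moreover, for every $3\rho$-pattern $\Pi$ and every simplex $\tau$ of $K(c^{-m}\Pi)$ with a vertex in $D_m$, the map
$$H_1(K(c^{-1}\tau))\to H_1(K(c^{-m-1}\Pi))$$
is zero.

*If $\partial T$ is a sphere, then $(\mathrm C_m)$ holds for large $m$.* Within distance $\rho$ of $T$, each set $T+\Pi$ agrees with some $A^jT-y$, which is a compact absolute retract. Hence all sufficiently small loops in $T+\Pi$ close to $T$ contract in $T+\Pi$. There are finitely many $\Pi$. The sets $A^{-m}(T+\tau)$ meet $T$ and have diameters tending to zero, so (F3) gives $(\mathrm C_m)$.

*Condition $(\mathrm C_m)$ implies the right side of (4).* Suppose $k\ge m$ and $H_1(K(D_k))=0$. The parent map $c:K(D_{k+1})\to K(D_k)$ is simplicial. The preimage of each vertex is connected, and every edge lifts.

Choose a vertex over each vertex. For each edge, choose a path in its preimage joining the chosen vertices. This defines a lift $s$ of 1-chains.

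For a cycle $\zeta$ in $K(D_{k+1})$, the cycle $\zeta+s(c\zeta)$ is a sum of cycles lying over single edges or vertices. Since $c\zeta$ is a sum of boundaries of triangles, $s(c\zeta)$ is a sum of cycles lying over single triangles. So $H_1(K(D_{k+1}))$ is generated by the images of the groups $H_1(K(c^{-1}\tau))$, for $\tau$ a simplex of $K(D_k)$.

Given $\tau$, let $y\in D_{k-m}$ be the ancestor of one of its vertices. By (2), the ancestors of the others lie within $2\rho$ of $y$. Translate by $-A^my$ and apply $(\mathrm C_m)$ to the pattern at $y$. This shows that the image vanishes, and completes the induction.

Now test $(\mathrm C_m)$ and $H_1(K(D_m))\ne0$ for $m=0,1,2,\dots$. One of the tests eventually succeeds, and it decides the question. ∎

### 4.4 Proof of Theorem 3

If $K(D)$ is disconnected, answer no. Otherwise find a piece missing $\partial T$, and choose in it a point $p$ with eventually periodic address. Put $f_d(x)=A^{-1}(x+d)$, and apply Lemma 4.2 to $p$ and $f_d(p)$ for each $d\in D$. If any run reports that $\partial T$ is not a sphere, answer no.

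Otherwise the component $U$ of $\operatorname{int}T$ containing $p$ satisfies $f_d(U)\subset U$ for all $d$. Then $U$ is dense in $T$, so $\operatorname{int}T$ is connected; this is Bandt's criterion [Ba, Proposition 13.1]. The exterior is connected by Lemma 1.1.

Apply Lemma 4.3. If the ULC test fails, answer no, by (F1). Otherwise apply Lemma 4.4. ∎

## 5. Recognizing balls among simple tiles

Let $T$ be simple. By Theorem 3 we may assume that $\partial T$ is a sphere.

We use the loop theorem and Bing's criterion [Bi1]: a 2-sphere in $\mathbb R^3$ is tame if, for every $\varepsilon>0$, all sufficiently small loops in its complement contract in subsets of the complement of diameter less than $\varepsilon$. A tame sphere bounds a ball.

We also use the following consequence of (F1), which we call *pushing*. A singular loop or disk can be moved off an interior point of each tile it meets, and then retracted onto the boundaries of those tiles. This is achieved by a homotopy inside those tiles that fixes their boundaries.

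### 5.1 A polyhedral model

Since $T$ is simple, $Y=\partial T+\mathbb Z^3$ is a regular cell complex. Its cells correspond to the simplices of $K(\mathbb Z^3)$ of positive dimension.

Attach to $Y$ an abstract cone over each sphere $\partial T+z$. The result is the barycentric subdivision of $K(\mathbb Z^3)$. It is a 3-manifold, because the vertex links of $K(\mathbb Z^3)$ are 2-spheres. It is simply connected, because pushing shows that $Y$ is.

For finite $X\subset\mathbb Z^3$, let $X^*$ be the union of the cones indexed by $X$. This is a regular neighborhood of $K(X)$, and its boundary is $\partial(T+X)$.

If $X$ is a simplex, then $X^*$ is a ball. So $\partial(T+c^{-k}X)=A^k\partial(T+X)$ is a sphere, and van Kampen's theorem shows that $(c^{-k}X)^*$ is simply connected. In particular, each $D_k^*$ is a homotopy ball.

Let $\mathcal N$ be the set of $z\ne0$ with $T\cap(T+z)\ne\emptyset$, and put $\nu=\#\mathcal N$. For $J\subset\mathcal N$ define
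$$Z_J=T\cap(T+J),\qquad F_J=\partial T\setminus Z_J.$$
The planar surface $F_J$ has finitely many components and first Betti number at most $\nu$.

Let $Y_k$ be the union of the boundaries of the level-$k$ pieces. Let $\Lambda_J^k$ be the set of loops in $F_J$ that contract in $Y_k\setminus Z_J$. These sets increase with $k$.

**Lemma 5.1.** *$T$ is a ball if and only if there is a $k$ such that, for every $J$, the set $\Lambda_J^k$ contains all loops in $F_J$. In that case $T$ is tame.*

*Proof.* If $T$ is a ball, each loop in $F_J$ contracts in $T\setminus Z_J$. For large $k$ the contraction meets only level-$k$ pieces that miss $Z_J$. Push it into $Y_k$. By finite generation, one $k$ works for all loops and all $J$.

Conversely, assume the condition. We show that every loop $\gamma$ in $O(X)$ contracts there, for each simplex $X$.

Choose $l$ so large that, with $X'=c^{-l}X$, the loop $A^l\gamma$ meets only translates of $T$ contained in $O(X')$. Push it into $Y\cap O(X')$.

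The interior of $(X')^*$ is simply connected. It is obtained from $Y\cap O(X')$ by attaching, for each $y\in X'$, a contractible set along some $F_J+y$. This set is the cone indexed by $y$, with the part $Z_J+y$ of its base removed.

By van Kampen's theorem, every loop in $Y\cap O(X')$ is therefore a product of conjugates of loops in these sets $F_J+y$. By assumption, each of those loops contracts in $(T\setminus Z_J)+y\subset O(X')$. So $\gamma$ contracts in $O(X)$.

Apply this to the sets in (3). By compactness of $\partial T$, Bing's criterion holds. ∎

### 5.2 A computable bound on the level

**Lemma 5.2.** *Let $k_0=\nu2^\nu$. Then $\Lambda_J^k=\Lambda_J^{k_0}$ for all $J$ and all $k\ge k_0$.*

*Proof.* Regard $Y_k$ as a subcomplex of $D_k^*$ by means of $A^k$. For each level-$k$ piece $t$, remove from $D_k^*$ the corresponding cone point and the cone over $t\cap Z_J$. What remains is a 3-manifold $M_J^k$ with boundary $F_J$. It deformation retracts onto $Y_k\setminus Z_J$.

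*Each sequence $(\Lambda_J^k)_k$ increases strictly at most $\nu$ times.* By the loop theorem, we can cut $M_J^k$ along disjoint proper disks until all its boundary components are $\pi_1$-injective. The process stops because each cut lowers the first Betti number of the planar boundary. Let $\Delta_J^k$ be the union of these disks.

The complex $F_J\cup\Delta_J^k$ consists of the resulting planar surfaces, glued along disks. So its components have free fundamental groups, of total rank at most $\nu$. By the normal form theorem for graphs of groups, they inject into $\pi_1M_J^k$. Thus $\Lambda_J^k$ consists exactly of the loops that contract in $F_J\cup\Delta_J^k$.

Finitely generated free groups are Hopfian. Hence each strict increase of $\Lambda_J^k$ lowers the total rank.

*The family $(\Lambda_J^{k+1})_J$ is determined by $(\Lambda_J^k)_J$, by a rule independent of $k$.* For a level-one piece $t$, the set $t\cap Z_J$ is a copy of some $Z_{J(t)}$. The manifold $M_J^{k+1}$ is the union of copies of the $M_{J(t)}^k$, glued along $Y_1\setminus Z_J$.

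Let $L$ be the union of $Y_1\setminus Z_J$ and the copies of the disk systems $\Delta_{J(t)}^k$. Its fundamental groups are those of $Y_1\setminus Z_J$ with the copies of $\Lambda_{J(t)}^k$ killed. So it suffices to prove that each component of $L$ is $\pi_1$-injective in $M_J^{k+1}$.

Let $V$ be a regular neighborhood of $L$. Each component of its frontier is parallel to a boundary component of one of the cut-open copies. It is therefore $\pi_1$-injective on the side away from $V$. We show that it is also $\pi_1$-injective in $V$.

Suppose not. Cut the relevant copy of $D_k^*$ along its disks. The loop theorem gives a component $C$ of the result, and an essential simple closed curve $\gamma$ in $\partial C\setminus Z_J$ that contracts in $L$.

The boundary $\partial C$ is a sphere. Since $\gamma$ is essential, both disks that it bounds on $\partial C$ contain points of $Z_J$. Join two such points by an arc through the interior of $C$. This is a proper arc in $D_{k+1}^*$, and it is disjoint from $L$.

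Move one of the two disks slightly into $C$, keeping its boundary fixed, and add the contraction of $\gamma$ in $L$. We obtain a 2-cycle whose intersection number with the arc is one. This is impossible in the homotopy ball $D_{k+1}^*$.

So the frontier of $V$ is $\pi_1$-injective on both sides. The normal form theorem now gives the required injectivity.

There are $2^\nu$ sets $J$, so the family changes at most $k_0$ times. Once two consecutive families agree, all later ones agree. The lemma follows. ∎

### 5.3 Proof of Theorem 4

By Lemmas 5.1 and 5.2, $T$ is a ball exactly when, for every $J$, all loops in $F_J$ contract in $Y_{k_0}\setminus Z_J$. In that case $T$ is tame.

Lemma 4.1 computes the finite complex $Y_{k_0}$ and its subcomplexes $\partial T$ and $Z_J$. So we must test finitely many words in explicit finite presentations.

The groups concerned are those of the manifolds $M_J^{k_0}$, and hence are fundamental groups of compact 3-manifolds. Such groups are residually finite, by [He] and geometrization. We therefore decide each word by searching simultaneously for a derivation of its triviality and for a finite quotient in which it survives. ∎
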